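# Fermi-Dirac Relic Abundances beyond Kinetic Equilibrium

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain a single evolution equation for the abundance of a massive fermion in the early Universe, with exact Fermi-Dirac (FD) statistics and without assuming kinetic equilibrium. It is the equation of Dolgov and Kainulainen with a calculable weight in the momentum integrals. For regular collision kernels, bounded momenta and a finite time interval, we prove that the weight reduces the error from order $H/\gamma$ to order $(H/\gamma)^2$, where $H$ is the expansion rate and $\gamma$ the elastic scattering rate. This holds even when annihilation is as fast as scattering. We also derive upper and lower bounds on the exact abundance, which need no small parameter and can be computed from an approximate solution.

## 1. Introduction

The abundance of a thermal relic is usually found from the equation [1,2]

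$$
\dot n+3Hn=\langle\sigma v\rangle(n_{\rm eq}^2-n^2),\tag{1}
$$

which assumes both Maxwell-Boltzmann (MB) statistics and kinetic equilibrium. Dolgov and Kainulainen (DK) [3] removed the first assumption. They inserted the distribution $f_z=(e^{\beta E+z}+1)^{-1}$, with $\beta=1/T$, into the Boltzmann equation and found a closed equation for the pseudo-chemical potential,

$$
\dot z=\Phi(z,t).\tag{2}
$$

The second assumption is doubtful for semirelativistic particles, which annihilate about as fast as they scatter. It is also doubtful near resonances and thresholds. Later work has relaxed it in two ways. One is to add an equation for the temperature of the relic [4–6], which still prescribes the shape of the spectrum. The other is to solve for the spectrum numerically, as was done for heavy neutrinos [7] and for dark matter [4,5,8–10]. Such calculations show that (1) can be wrong by an order of magnitude [5]. With complete collision terms they can take more than ten hours per parameter point [9]. We know of no proven bound on the error of these relic calculations.

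Here we show that a single equation of the form (2) can include the departure from kinetic equilibrium. Under the conditions stated in section 4, its prediction $N_z$ for the comoving number $N=a^3n$ differs from the exact value by

$$
|N-N_z|\le C\,(H/\gamma)^2,\tag{3}
$$

whereas the error of the DK equation is in general of first order.

Several of our tools come from other fields. Corrections to chemical reaction rates from a distorted spectrum were computed with the Chapman-Enskog method and Laguerre expansions in [11]. Weighting a transport equation with an adjoint function is the basis of reactor point kinetics [12] and of dual error estimates [13]. Relative entropy was used to compare solutions in [14]. Residual bounds for reduced kinetic models, under Lipschitz-type conditions on the collision term, are given in [15]. Our contributions are the weighted FD equation, its error estimate uniform in the annihilation rate, and the explicit bounds on the abundance.

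Section 2 derives the new equation, and section 3 an equation for the error of any approximate solution. In section 4 we use it to prove (3). Section 5 treats the MB limit, and section 6 gives two examples and a comparison with the temperature equation. We conclude in section 7.

## 2. The evolution equation

We make the following assumptions.

(i) All other particles form a bath in complete equilibrium with vanishing chemical potentials. The temperature $T(t)$ and scale factor $a(t)$ are given.

(ii) The relic distribution is isotropic, and particles and antiparticles are related by CP.

(iii) The relics annihilate in pairs, scatter on the bath and scatter on each other.

The spectrum and the helicity populations are left free. As usual, we consider distributions for which the integrals below converge and can be differentiated in time.

Let $\xi$ denote the helicity and the comoving momentum $k=ap$, with $\int d\xi=\sum_{\rm hel}\int k^2dk/2\pi^2$. An integral with no measure shown is over $\xi$, so that $N=\int f$. The Boltzmann equation is $\partial_tf={\cal C}[f]$, where for any function $v(\xi)$

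$$
\int v\,{\cal C}[f]=-\int dr\,\big(F[f]-B[f]\big)\,\Delta v,\qquad \Delta v\equiv\sum_{\rm in}v-\sum_{\rm out}v,\tag{4}
$$

$$
F[f]=\prod_{\rm in}f\prod_{\rm out}(1-f),\qquad B[f]=e^{-\beta\Delta E}\prod_{\rm out}f\prod_{\rm in}(1-f).\tag{5}
$$

The sums and products run over the relic legs of a reaction. The positive measure $dr$ contains the matrix elements, phase space, symmetry factors and bath distributions. The exponential in $B$ follows from detailed balance. For annihilation, $dr=\frac12W(\xi,\xi')d\xi\,d\xi'$. Here $W$ is symmetric, and $a^3W$ is the angle-averaged $\sigma v$ including the statistical factors of the products.

Take any trial distribution $0<g<1$, put $b=g(1-g)$, and write $f=g+bu$. Then $f/g=1+(1-g)u$ and $(1-f)/(1-g)=1-gu$. The ratios $P=F[f]/F[g]$ and $Q=B[f]/B[g]$ therefore satisfy

$$
P-Q=\Delta u+O(u^2).\tag{6}
$$

We define the linearized collision operator $L$ and the residual $\rho$ of $g$ by

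$$
{\cal C}[g+bu]={\cal C}[g]-bLu+O(u^2),\qquad b\rho={\cal C}[g]-\partial_tg.\tag{7}
$$

We also write $\langle v\rangle=\int bv/\int b$, $\;\|v\|^2=\langle v^2\rangle$ and $\Pi v=v-\langle v\rangle$.

Now choose $g=f_z$. Then $B=F$ for elastic reactions and $B=e^{2z}F$ for annihilation, so

$$
\rho=\dot z+s-(1-e^{2z})\ell,\qquad s\equiv\partial_t(\beta E),\qquad \ell\equiv\frac1{1-g}\int d\xi'\,Wg'.\tag{8}
$$

From (4)–(6) we find $L=L_0-M$, where

$$
\int bvL_0u=\int dr\,F[g]\,\Delta v\,\Delta u,\qquad bMu=(1-e^{2z})\int d\xi'\,Wgg'(gu+g'u').\tag{9}
$$

The operator $L_0$ is symmetric and nonnegative, and includes both scattering and annihilation. Since scattering conserves the particle number,

$$
L_01=2\ell,\qquad \langle Lu\rangle=2\langle\lambda u\rangle,\qquad \lambda\equiv\ell\,[1-(1-e^{2z})g].\tag{10}
$$

The DK equation is $\langle\rho\rangle=0$. It omits the term $2\langle\lambda u\rangle$, through which a distorted spectrum changes the annihilation rate. To cancel this term we integrate with a weight $\psi=1+\chi$, where

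$$
\langle\chi\rangle=0,\qquad \Pi(L_0+H)\chi=-2\Pi\lambda.\tag{11}
$$

Since $L_0+H\ge H>0$, this linear equation has a unique solution. The term $H$ ensures that $\|\chi\|\le2\|\Pi\lambda\|/H$ even after kinetic decoupling.

For a distortion with $\langle u\rangle=0$, equations (10) and (11) give $\langle\psi Lu\rangle=-\langle\chi(H+M)u\rangle$. The omitted term now carries an extra factor $\chi$. We therefore adopt $\langle\psi\rho\rangle=0$ as the evolution equation:

$$
\boxed{\;\dot z=-\langle\psi s\rangle+(1-e^{2z})\langle\psi\ell\rangle.\;}\tag{12}
$$

The weight at each $\xi$ is fixed by $z$ and $t$, so (12) is closed.

To make it explicit, put $x=m/T$ and $\nu=(T/3h)\,dh/dT$, where $h(T)$ counts the entropy degrees of freedom. Adiabatic expansion gives $\dot x=xH/(1+\nu)$ and $s/\dot x=m/E-\nu(E/m-m/E)$. With $y=E/m$ and

$$
J_n=\sum_{\rm hel}\int_1^\infty dy\;\psi\,y^n(y^2-1)^{1/2}\frac{e^{xy}}{(1+e^{xy+z})^2},
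$$

equation (12) becomes

$$
\frac{dz}{dx}=-\frac{J_0}{J_1}+\nu\,\frac{J_2-J_0}{J_1}-\frac{4\pi^2\sinh z}{\dot x\,a^3m^3J_1}\int d\xi\,d\xi'\,\psi\,Wf_zf_z'.\tag{13}
$$

For $\psi=1$ this is equation (15) of [3], with the sign of the collision term as in their equation (25). The predicted abundance is the unweighted integral $N_z=\int f_z$.

## 3. The error equation

A direct Lipschitz estimate of the distance between two distributions grows like $\exp(C\int\gamma\,dt)$, which is useless for $\gamma\gg H$. We now derive an estimate whose growth is set by the net reaction fluxes instead. In this section $g$ is arbitrary, and nothing is assumed about the size of the rates.

Put $\delta=f-g$ and define the relative entropy

$$
D=\int d(f|g),\qquad d(f|g)=f\ln\frac fg+(1-f)\ln\frac{1-f}{1-g}.
$$

Let $\vartheta=\ln[f(1-g)/g(1-f)]$, so that $\Delta\vartheta=\ln(P/Q)$. Writing $F,B$ for $F[g],B[g]$, we have

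$$
\dot D=\int(\vartheta\,\partial_tf-u\,\partial_tg)=-\int dr\,(FP-BQ)\ln\frac PQ-\int u\,\partial_tg.
$$

In terms of the net flux $J=F-B$ and the function $\eta(P,Q)=P\ln(P/Q)-P+Q\ge0$,

$$
(FP-BQ)\ln\frac PQ=F\eta(P,Q)+B\eta(Q,P)+J(P-Q).
$$

Let $F_2$ and $B_2$ collect all terms of $F[f]$ and $B[f]$ of second and higher order in $\delta$. By (6), $P-Q=\Delta u+F_2/F-B_2/B$. By (4), $-\int dr\,J\Delta u=\int u\,{\cal C}[g]$. We thus obtain the exact identity

$$
\dot D=-\Sigma+\int\rho\,\delta-\int dr\,J\Big(\frac{F_2}F-\frac{B_2}B\Big),\tag{14}
$$

where $\Sigma=\int dr\,[F\eta(P,Q)+B\eta(Q,P)]\ge0$. We bound its three terms, beginning with the last.

For reactions with two relic legs, $|F_2|=|\delta\delta'|$. For mutual scattering, put $G=(1-f_3)(1-f_4)$ and $G_0=(1-g_3)(1-g_4)$. Then

$$
F_2=\delta_1\delta_2G+(\delta_1g_2+g_1\delta_2)(G-G_0)+g_1g_2\delta_3\delta_4,
$$

with $0\le G\le1$ and $|G-G_0|\le|\delta_3|+|\delta_4|$. In every case, therefore,

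$$
|F_2|\le U_F\equiv\sum_{i<j}|\delta_i\delta_j|\prod_{{\rm in}\setminus\{i,j\}}g,\qquad
|B_2|\le U_B\equiv e^{-\beta\Delta E}\sum_{i<j}|\delta_i\delta_j|\prod_{{\rm out}\setminus\{i,j\}}g.\tag{15}
$$

The last term of (14) is at most

$$
\int dr\,|J|\Big(\frac{U_F}F+\frac{U_B}B\Big)\equiv\int d\xi\,d\xi'\,K\,|\delta\delta'|.\tag{16}
$$

The kernel $K$ is determined by $g$. We choose any $w(\xi)$ with $K\le ww'$, so that (16) is at most $(\int w|\delta|)^2$.

Next, maximizing over $f$ shows that $v\delta-d(f|g)\le\ln(1-g+ge^v)-gv$ for every real $v$. Let $\Lambda(v)$ be the larger of the values of the right side at $v$ and $-v$. Then for any function $V$

$$
\int|V\delta|\le[V]_D\equiv\inf_{\alpha>0}\frac1\alpha\Big(D+\int\Lambda(\alpha V)\Big).\tag{17}
$$

For thermal tails this is finite when $V$ grows at most linearly with energy. For small $D$ it approaches $(2D\int bV^2)^{1/2}$.

Finally, keep in $\Sigma$ only the annihilation part of $F\eta(P,Q)$. This equals $\eta(ff',qq')$ with $q=g(1-f)/(1-g)$. With $W_0=\inf W$,

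$$
\Sigma\ge\frac{W_0}2\int d\xi\,d\xi'\,\eta(ff',qq')=W_0\Big[N\!\int\eta(f,q)+\tfrac12\Big(N-\int q\Big)^2\Big]\ge W_0ND.
$$

The last step uses

$$
\eta(f,q)=f\vartheta-\frac{\delta}{1-g}\ge f\vartheta+\ln\Big(1-\frac{\delta}{1-g}\Big)=d(f|g).
$$

Also $N\ge N_g-[1]_D$, where $N_g=\int g$.

These estimates show that $\dot D$ is bounded above by the right side of

$$
\dot{\cal D}=[\rho]_{\cal D}+[w]_{\cal D}^2-W_0\,{\cal D}\,\max\big(N_g-[1]_{\cal D},\,0\big),\qquad {\cal D}(t_0)=D(t_0),\tag{18}
$$

evaluated at ${\cal D}=D$. A function obeying a scalar differential inequality with a continuous right side lies below the maximal solution of the corresponding equation [16]. Hence, as long as that right side is finite and continuous and the maximal solution exists,

$$
D\le{\cal D},\qquad |N-N_g|\le[1]_{\cal D}.\tag{19}
$$

For $g=f_z$ all elastic fluxes vanish, and $K\le|1-e^{2z}|W$ when $z\ge-x$. In that case the same bound (19) holds for every elastic interaction.

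The bound can be sharpened. Let $\Psi(\xi,t)$ be any function with $\Psi=1$ at the final time $t_1$, and let $L^\dagger$ be the adjoint of $L$ with respect to $\langle\cdot\rangle$. Equations (4) and (7) give

$$
\frac d{dt}\int\Psi\delta=\int b\Psi\rho+\int(\partial_t\Psi-L^\dagger\Psi)\,\delta-\int dr\,\Delta\Psi\,(F_2-B_2).
$$

Choose $w_\Psi$ so that $w_\Psi w_\Psi'$ dominates the kernel of $\int dr\,|\Delta\Psi|(U_F+U_B)$. Integrating in time and using (15), (17) and (19), we obtain

$$
\Big|N(t_1)-N_g(t_1)-\int_{t_0}^{t_1}\!dt\int b\Psi\rho\Big|
\le[\Psi(t_0)]_{D(t_0)}+\int_{t_0}^{t_1}\!dt\,\Big([\partial_t\Psi-L^\dagger\Psi]_{\cal D}+[w_\Psi]_{\cal D}^2\Big).\tag{20}
$$

Apart from $N(t_1)$, everything in (20) is computed from $g$, $\Psi$ and the initial data. If $f=g$ initially and $\Psi$ solves the linear equation $\partial_t\Psi=L^\dagger\Psi$, only the last term remains. The exact abundance is then enclosed in an interval whose width is quadratic in a small residual.

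## 4. The accuracy of the evolution equation

We consider a fixed interval $t_0\le t\le t_1$, measure time in units of $1/H(t_0)$, and put $\tau=t-t_0$. The system starts in equilibrium, so that $f=f_z$ with $z=0$ at $t_0$. We scale the elastic and annihilation reactions separately:

$$
dr=\gamma\,dr_{\rm E}+\Gamma\,dr_{\rm I},\qquad \epsilon\equiv1/\gamma,\qquad 0<\Gamma\le C_0\gamma.
$$

Here $C_0$ is any fixed number, so annihilation may be as fast as scattering. In this section we add four conditions.

(a) Comoving momenta are restricted to $k\le k_{\max}$, as on a numerical grid. The functions $T$ and $a$ are smooth.

(b) Integrating $dr_{\rm E}$ or $dr_{\rm I}$ over all but two legs leaves a density whose square integral over either leg is uniformly bounded. For two incoming or two outgoing legs the density itself is bounded.

(c) The bath scattering density in $dr_{\rm E}$, and $\int dr_{\rm I}$, have positive lower bounds.

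(d) The elastic and annihilation parts of $L_0$ are continuously differentiable in $t$ and $z$ as operators on bounded functions.

Condition (b) allows the $1/\max(k,k')$ singularity of contact interactions. Below, $c$ and $C$ denote positive constants independent of $\gamma$ and $\Gamma$, and $\epsilon$ is sufficiently small. We work in the range $|z|\le Z\equiv1+S(t_1-t_0)$, where $S=\sup|s|$, and will check that $z$ stays in it. There $b$ is bounded below, so $\|\cdot\|$ is equivalent to the ordinary $L^2$ norm.

**The collision operator.** We first show that

$$
\langle uL_0u\rangle\ge c\gamma\|\Pi u\|^2,\qquad \langle uL_0u\rangle\ge c\Gamma\|u\|^2.\tag{21}
$$

The first inequality follows from (9) and (c). For the second, let $I(u)$ be the annihilation part of $\langle uL_0u\rangle$. It is a nonnegative quadratic form with $I(1)\ge c\Gamma$ and $I(\Pi u)\le C\Gamma\|\Pi u\|^2$. Combining $\langle u\rangle^2I(1)\le2I(u)+2I(\Pi u)$ with the first inequality and $\Gamma\le C_0\gamma$ gives the claim.

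Let $u={\cal G}v$ be the solution of $\Pi(L_0+H)u=\Pi v$ with $\langle u\rangle=0$. The operator $\cal G$ is symmetric, and (21) gives $\|u\|\le C\epsilon\|v\|$. By (b) and (c), $L_0$ is the sum of multiplication by a function at least $c\gamma$ and an integral operator whose output is at most $C\gamma\|u\|$ pointwise. Solving $(L_0+H)u=\Pi v+2\langle\ell u\rangle$ for the multiplication term gives

$$
\sup|{\cal G}v|\le C\epsilon\sup|v|.\tag{22}
$$

By (d) and the formula for the derivative of an inverse, the first derivatives of $\cal G$ in $t$ and $z$ obey the same bound. Hence $\chi=-2{\cal G}\lambda$ and its first derivatives are $O(\Gamma\epsilon)$.

**The pseudo-chemical potential.** Equations (10) and (11) imply

$$
2\langle\psi\ell\rangle=\langle\psi L_0\psi\rangle+H\|\chi\|^2-2\langle\chi(\ell-\lambda)\rangle.\tag{23}
$$

By (21) and $\|\psi\|\ge1$, the right side is at least $\Gamma(c-C\epsilon\Gamma|z|)$. As long as $|z|\le Z$ and $\epsilon\Gamma|z|$ stays below a small constant, (12) therefore has the form

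$$
\dot z=-\langle\psi s\rangle-\Gamma\omega z,\qquad \omega(t,z)\ge c,
$$

where $\omega$, $\langle\psi s\rangle$ and their first derivatives are bounded. It follows that

$$
|z|\le S(1+C\Gamma\epsilon)\min\big(\tau,\,1/(c\Gamma)\big).
$$

Thus $|z|\le S\tau+C\epsilon<Z$ and $\Gamma|z|\le C$. By continuity, both provisional restrictions hold on the whole interval. In particular $M$, $\dot z$ and $\rho$ are bounded.

Differentiating the equation gives $\ddot z=-\Gamma\omega\dot z+O(1)$. Hence

$$
\Gamma|\dot z|+|\ddot z|+\sup|\partial_t\rho|\le C\mu,\qquad \mu(\tau)\equiv1+\Gamma e^{-c\Gamma\tau},\qquad \int\mu\,d\tau\le C.\tag{24}
$$

**A comparison function.** Define

$$
\varphi={\cal G}\rho,\qquad \tilde g=f_z+b\varphi,\qquad R={\cal C}[\tilde g]-\partial_t\tilde g.
$$

By (22) and (24), $\varphi=O(\epsilon)$ and $\partial_t\varphi=O(\epsilon\mu)$. So $\tilde g$ stays away from 0 and 1, and $\int\tilde g=N_z$. Expanding the collision term,

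$$
R=b(\rho-L\varphi)-\partial_t(b\varphi)+O(\gamma\epsilon^2).
$$

The definition of $\varphi$ gives $\Pi(\rho-L\varphi)=H\varphi+\Pi M\varphi=O(\epsilon)$. For the mean we use the symmetry of $\cal G$:

$$
\langle\rho-L\varphi\rangle=\langle\rho\rangle-2\langle\lambda\,{\cal G}\rho\rangle=\langle\psi\rho\rangle=0.
$$

This is the step that requires the weight. Only annihilation contributes to the integral of the nonlinear terms of $R$. Therefore

$$
\sup|R|\le C\epsilon\mu,\qquad \Big|\int R\Big|\le C\Gamma\epsilon^2.\tag{25}
$$

**The distance to the exact solution.** We apply (14) and (16) to the trial function $\tilde g$. The ratios $|J|/F$ and $|J|/B$ are $O(\epsilon)$ for scattering and $O(|z|+\epsilon)$ for annihilation. By (b), the $L^2$ operator norm of $K$ is then at most $C(\gamma\epsilon+\Gamma|z|)\le C$. For any trial function $2\delta^2\le d(f|g)\le\delta^2/b$. Dropping $\Sigma$, we find

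$$
\dot D\le C\epsilon\mu\sqrt D+CD,\qquad D(t_0)\le C\epsilon^2.
$$

Since $\int\mu\,d\tau\le C$, the function $u=(f-\tilde g)/b$ satisfies

$$
\|u\|\le C\epsilon.\tag{26}
$$

**The particle number.** The equation for $u$ is $\partial_t(bu)={\cal C}[f]-{\cal C}[\tilde g]+R$. Its nonlinear part has norm at most $C\gamma\|u\|^2$. To see this, pair it with a test function $v$. By (15) it suffices to bound $\int dr\,|v_lu_iu_j|$ for legs $i\ne j$. If $l$ equals $i$ or $j$, we use the first part of (b) and the Schwarz inequality. Otherwise two of the three legs lie on the same side of the reaction. We separate them from the third by the Schwarz inequality and use the second part of (b). Either way the bound is $C\gamma\|v\|\|u\|^2$.

The linearizations at $\tilde g$ and at $f_z$ differ by an operator of norm at most $C\gamma\epsilon=C$. Both $M$ and $\partial_tb/b$ are bounded. In view of (26),

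$$
\partial_tu=-L_0u+R/b+e,\qquad \|e\|\le C\|u\|.
$$

Put $X=|\langle u\rangle|$ and $Y=\|\Pi u\|$. We pair the last equation with $1$, $\Pi u$ and $u$, and use (10), (21) and (25). The time dependence of $\langle\cdot\rangle$ adds terms of the same size as $e$. The result is

$$
\begin{aligned}
\dot X&\le(C-c\Gamma)X+C(1+\Gamma)Y+C\Gamma\epsilon^2,\\
\dot Y&\le-c\gamma Y+C(1+\Gamma)X+C\epsilon\mu,\\
\tfrac d{dt}\|u\|&\le(C-c\Gamma)\|u\|+C\epsilon\mu.
\end{aligned}\tag{27}
$$

With these constants set $A=2C/c$ and $\theta=\min(1,c/(4AC))$.

If $\Gamma\le\theta\gamma$, define $V=X+A(1+\Gamma)\epsilon Y$. Half of the damping of $Y$ cancels its coupling to $X$. The reverse coupling is $AC(1+\Gamma)^2\epsilon X\le(2AC\epsilon+c\Gamma/2)X$.

If $\Gamma>\theta\gamma$, define $V=\|u\|$ and use $\epsilon<\Gamma\epsilon^2/\theta$ in the third line of (27).

In both cases $X\le V$, and with new constants

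$$
\dot V\le(C-c\Gamma)V+C(1+\Gamma)\epsilon^2\mu,\qquad V(t_0)\le C(1+\Gamma)\epsilon^2.
$$

We integrate this inequality, note that $|N-N_z|=X\int b$, and restore the units:

$$
\boxed{\;|N(t)-N_z(t)|\le C\Big(\frac H\gamma\Big)^2\Big[1+\frac\Gamma H\,e^{-c\Gamma(t-t_0)}\Big],\qquad 0<\Gamma\le C_0\gamma.\;}\tag{28}
$$

At any fixed $t>t_0$ the bracket is bounded uniformly in $\Gamma$, which proves (3). The second line of (27) then gives $f=f_z+b\varphi+O(\epsilon^2)$ in $L^2$. The energy density and pressure follow from this spectrum with the same accuracy.

The DK equation does not satisfy (28) in general. At fixed $\Gamma$ the right sides of the two equations differ by $-\langle\chi\rho\rangle$. Hence $z-z_{\rm DK}=\epsilon\zeta+O(\epsilon^2)$, where $\zeta$ solves a linear equation driven by the limit of $-\gamma\langle\chi\rho\rangle$. At $t_0$ this source is the limit of $2\gamma\langle\ell\,{\cal G}s\rangle$. It is nonzero, for example, whenever $\Pi\ell$ and $\Pi s$ are nonzero and proportional. Then $\zeta\not\equiv0$, and by (28) the DK error is exactly of first order.

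## 5. The Maxwell-Boltzmann limit

For small occupation numbers $b=g$, $M=0$, $\lambda=\ell$ and $n=e^{-z}n_{\rm eq}$. Using $\dot N_z/N_z=-\dot z-\langle s\rangle$, we can write (12) as

$$
\dot n+3Hn=(\sigma v)_{\rm eff}\,(n_{\rm eq}^2-n^2)+n\langle\chi s\rangle,\qquad (\sigma v)_{\rm eff}\equiv\langle\psi\ell\rangle/n.\tag{29}
$$

Equation (11) is now the condition for a minimum of the right side of (23), so that

$$
(\sigma v)_{\rm eff}=\frac1{2n}\min_{\langle\psi\rangle=1}\Big[\langle\psi L_0\psi\rangle+H\|\psi-1\|^2\Big].\tag{30}
$$

The trial function $\psi=1$ gives the thermal average $\langle\sigma v\rangle$ of [2]. Thus $0\le(\sigma v)_{\rm eff}\le\langle\sigma v\rangle$, and adding an elastic channel can only raise $(\sigma v)_{\rm eff}$. The reduction comes from depletion of the states that annihilate fastest. The last term of (29) describes the distortion caused by the expansion and can have either sign. For constant $\sigma v$ we have $\chi=0$ and recover (1).

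## 6. The constant matrix element and narrow resonance cases

We now evaluate the weight in two models with constant $h$ and no mutual scattering. Neither has a momentum cutoff, and the second has a differential collision operator. They show the size of the new terms but lie outside the conditions under which (28) was proved.

Consider first the constant matrix element model of [3], with MB statistics, a massless bath, $m\ll T$ and $H\ll\ell$. Then $\ell\propto1/E$. If the elastic matrix element is also constant, the total scattering rate is $\kappa\ell$ with a constant $\kappa$.

A collision partner has mean energy $2T$, and a scattering shares the energy equally on average. Therefore $L_0(E-2T)=(1+\kappa/2)\,\ell\,(E-2T)$. Together with $L_01=2\ell$, this shows that $L_0\psi$ is constant for

$$
\psi=1+\frac{2(E/T-3)}{4+\kappa},\qquad\text{giving}\qquad\frac{(\sigma v)_{\rm eff}}{\langle\sigma v\rangle}=\frac{2+\kappa}{4+\kappa}.\tag{31}
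$$

Since $s\propto1/E$ as well, both terms of the DK equation are multiplied by this factor. For $\kappa=2$, the potential $z$ relaxes at two thirds of the rate implied by kinetic equilibrium.

Consider next a nonrelativistic relic with spin-independent rates and the Fokker-Planck scattering operator of [4,5]. We take $n\langle\sigma v\rangle\ll\gamma$, so that annihilation can be neglected in $L_0$. With $y=p^2/2mT$,

$$
L_0=-\gamma\big[y\,\partial_y^2+(\tfrac32-y)\,\partial_y\big].
$$

Its orthonormal eigenfunctions are the Laguerre polynomials $e_j=[j!/(3/2)_j]^{1/2}L_j^{(1/2)}(y)$, with eigenvalues $j\gamma$.

Expand $\sigma v=\langle\sigma v\rangle\sum_j\sigma_je_j(y_{\rm rel})$, where $Ty_{\rm rel}$ is the kinetic energy in the centre of mass frame. The relative momentum and the momentum of one particle are Gaussian variables with correlation $2^{-1/2}$. Since $e_j$ is a Hermite polynomial of degree $2j$ in the momentum, Mehler's formula [17] shows that averaging over the partner multiplies it by $2^{-j}$. Hence

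$$
\chi=-2n\langle\sigma v\rangle\sum_{j\ge1}\frac{2^{-j}\sigma_je_j}{j\gamma+H}.
$$

Also $\Pi s=(3/2)^{1/2}He_1$, and $\alpha\equiv d\ln\langle\sigma v\rangle/d\ln T=-(3/2)^{1/2}\sigma_1$. To first order in $1/\gamma$, equation (29) becomes

$$
\dot n+3Hn=\langle\sigma v\rangle\Big[1-\frac{2n\langle\sigma v\rangle}\gamma\,\Xi\Big](n_{\rm eq}^2-n^2)+\frac{\alpha H}\gamma\langle\sigma v\rangle n^2,\qquad \Xi=\sum_{j\ge1}\frac{\sigma_j^2}{j\,4^j}.\tag{32}
$$

To the same order, the temperature equation of [4,5] gives the relic temperature $T_r$ as

$$
\frac{T_r}T-1=-\frac1\gamma\Big[H+\frac\alpha3\langle\sigma v\rangle\frac{n^2-n_{\rm eq}^2}n\Big].
$$

Inserting this into their number equation reproduces (32) with only the term $j=1$, namely $\Xi_1=\alpha^2/6$. The coupled equations thus miss a nonnegative part of the first order correction. The missing part vanishes only if $\sigma v$ is linear in the collision energy.

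For a narrow resonance at $y_{\rm rel}=y_R$ we have $\sigma_j=e_j(y_R)$. The Hille-Hardy formula [17] sums the series:

$$
\Xi=\int_0^{1/4}\frac{dq}q\left[\frac{e^{-2y_Rq/(1-q)}}{(1-q)^{3/2}}\,\frac{\sinh\Omega}\Omega-1\right],\qquad \Omega=\frac{2y_R\sqrt q}{1-q}.\tag{33}
$$

For large $y_R$ the upper endpoint dominates, and $\Xi\simeq(3\sqrt3/2)\,y_R^{-2}e^{2y_R/3}$. In contrast, $\Xi_1=(y_R-3/2)^2/6$. At $y_R=10$ the first three terms of the series are $12.0$, $12.0$ and $2.6$, so the temperature equation captures less than half of the depletion effect.

## 7. Conclusions and discussion

A weight determined by one linear equation extends the pseudo-chemical potential method beyond kinetic equilibrium. The resulting equation (13) keeps the exact statistics, and allows unequal helicity populations, mutual scattering and a varying number of degrees of freedom. Its error is of second order in $H/\gamma$, even for annihilation as fast as scattering. The equation of [3] is in general only first order accurate. In the Fokker-Planck example, the coupled number and temperature equations also miss part of the first order term.

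The estimate (28) was proved for a fixed momentum range and time interval, and its constants depend on both. It controls the final abundance when annihilation ends before kinetic decoupling. If appreciable annihilation continues at $\gamma\lesssim H$, one should use a trial function that follows the cooling of the relic, such as those of [4–6].

The bounds (19) and (20) apply to such trial functions, and to interpolated numerical spectra, without any hierarchy of rates. We have not evaluated them numerically, so their width in particular models remains to be determined.
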